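# Tight and near-tight guarantees for test scores in stochastic submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sekar, Vojnović and Yun proved that choosing the k items with the highest replication scores gives a 0.136-approximation for stochastic submodular maximization, under an "extended diminishing returns" condition. Under the same hypotheses we give a score with ratio 2/5. No ranking achieves 1/2 on this class, and replication scores cannot achieve 0.317. For best-shot, top-r, CES, success-probability and budget-additive objectives we obtain the ratio k/(2k−1), which is optimal for this family for every k. Without extended diminishing returns, the optimal ratio of a ranking is Θ(log log k / log k). Finally, we improve their logarithmic guarantee for welfare maximization to the constant 1/7, using the same scores.

## 1. Setting and results

A *value function* is a continuous, symmetric, nondecreasing map $g:\mathbb R_+^n\to\mathbb R_+$ with $g(0)=0$ and
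$$g(x\vee y)+g(x\wedge y)\le g(x)+g(y).$$
Continuity is also assumed in the proof of the main theorem of [1], and in [3]. The normalization $g(0)=0$ loses no generality. Shorter lists are padded with zeros, and we write $g(x\mid y)=g(y,x)-g(y)$ for a number $x$ and a list $y$.

The items have independent values $X_1,\dots,X_n\ge0$ with $\mathbb E g(X_i)<\infty$. The goal is to maximize $u(S)=\mathbb E g(X_S)$ over sets of size $k$.

A *ranking* gives item $i$ a score that depends only on $g$, $k$ and the law of $X_i$, and selects $k$ items of highest score. It has *ratio* $\alpha$ if it obtains at least $\alpha$ times the optimum, however ties are broken.

Let $a_i(r)$ be the expected value of $g$ on $r$ independent copies of $X_i$. The *replication score* is $a_i(k)$.

Following [1], $g$ has *extended diminishing returns* (EDR) if every $v$ in its range has a *witness*. This is a vector $z\in\mathbb R_+^{n-1}$ with $g(z)=v$ such that
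$$g(x\mid z)\le g(x\mid y)\quad\text{for all }x\ge0\text{ and all }y\in\mathbb R_+^{n-1}\text{ with }g(y)\le v.$$

### Previous results

Kleinberg and Raghu [2] introduced the problem. They gave a ratio of about 1/30 for top-r objectives and an upper bound of 8/9 for all rankings (see also [6]).

The main theorem of Sekar, Vojnović and Yun [1] says that under EDR replication scores have ratio
$$\frac{1-1/e}{5-1/e}\approx0.1365.$$
For assigning items to several groups they obtain $1/(24(\log k+1))$. To my knowledge these remain the best test-score guarantees for the EDR class. Lee, Vojnović and Yun [3] extend the method to budget constraints and noisy scores.

For $g=\max$, Hamza, Jagers, Sudbury and Tokarev [5] proved a sharp comparison between mixed and replicated teams. Combined with the argument of [1], it gives the ratio $k/(3k-1)$ for that function.

Algorithms that examine several distributions jointly are outside the test-score model. They include the approximation scheme for the maximum in [6], and optimization using the distributional sketches of [4].

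### New results

Define the least marginal gain at level $v$, and its mean:
$$\delta(v,x)=\inf\{g(x\mid y):y\in\mathbb R_+^{n-1},\ g(y)\le v\},\qquad \Delta_i(v)=\mathbb E\,\delta(v,X_i).$$

**Theorem 1.** For value functions with EDR:

- **(a)** Ranking by the unique solution $\sigma_i\ge0$ of $k\Delta_i(\sigma_i)=\frac54\sigma_i$ has ratio $2/5$.
- **(b)** Ranking by replication scores has ratio $0.273$.
- **(c)** Over all such functions and all $k$, no ranking has ratio $0.498$, and replication scores have no ratio above $(1-1/e)/2<0.317$.

Thus (b) doubles the guarantee of the algorithm of [1], while the new score in (a) has a strictly better worst case than that algorithm.

For the standard objectives we find the exact answer. Call $g$ *regular* if there is a Borel function $\eta(v,x)\ge0$ that is convex, nonincreasing and 1-Lipschitz in $v\ge0$, and satisfies

- **(R1)** $g(x\mid y)\ge\eta(g(y),x)$ for all $x\ge0$ and $y\in\mathbb R_+^{n-1}$;
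- **(R2)** $g(x_1,\dots,x_p)\le v+\sum_i\eta(v,x_i)$ for all $v\ge0$ and $p\le n$.

Section 5 verifies regularity for best-shot, top-r, CES, success-probability and budget-additive objectives, and for $\phi(\sum_i x_i)$ when $\phi$ is concave with positive log-convex derivative.

**Theorem 2.** If $g$ is regular, ranking by the unique solution $d_i\ge0$ of
$$d_i=\mathbb E\,\eta((k-1)d_i,X_i)$$
has ratio $k/(2k-1)$. For every $k$, no ranking has a better ratio, even for $g=\max$.

**Theorem 3.** For arbitrary value functions, replication scores have ratio $\Omega(\log\log k/\log k)$. For every large $k$ there is a value function on which every ranking has ratio $O(\log\log k/\log k)$.

In the *welfare problem*, group $j$ has a value function $g_j$, item values $X_{ij}$ independent over $i$, and a size $k_j$, where $\sum_jk_j\le n$. We seek disjoint sets with $|S_j|=k_j$ that maximize $\sum_ju_j(S_j)$. Put $k=\max_jk_j$.

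**Theorem 4.** A greedy algorithm using only the scores $a_{ij}(r)$, $1\le r\le k_j$, which are those used in [1], has ratio $1/7$ if every $g_j$ has EDR. Without EDR it has ratio $\Omega(\log\log k/\log k)$.

The exact optimal constant for the whole EDR class remains open. Theorem 1 places it between 0.4 and 0.498. All impossibility statements are proved in Section 8.

## 2. Preliminaries

Extend $g$ to lists longer than $n$ by keeping the $n$ largest entries. If $y_1\ge\dots\ge y_n$ are those entries of $y$, then
$$g(x\mid y)=g(y_1,\dots,y_{n-1},\max(x,y_n))-g(y_1,\dots,y_n).$$
Raising $y_1,\dots,y_{n-1}$ cannot increase this difference, by submodularity. Raising $y_n$ cannot increase it, by monotonicity. So marginal gains do not increase when entries are raised or appended, and
$$g(y,x_1,\dots,x_p)\le g(y)+\sum_i g(x_i\mid y).\tag{1}$$

Apply (1) to $y=X_Q$ and $r$ copies of an item $i\notin Q$. As in [1], this gives
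$$u(Q\cup\{i\})\ge(1-1/r)\,u(Q)+a_i(r)/r.\tag{2}$$
Iterating with $r=k$ gives
$$u(Q)\ge(1-e^{-|Q|/k})\,a\qquad\text{if }a_i(k)\ge a\text{ for all }i\in Q.\tag{3}$$

We also use an immediate induction. If $h_t\ge0$ and $w_t\ge\min(w_{t-1},v)+h_t$ for $t=1,\dots,p$, then
$$w_p\ge\min\Big(w_0+\sum_t h_t,\ v+h_p\Big).\tag{4}$$

**Lemma 5.** The function $\delta$ has the following properties.

1. For $y\in\mathbb R_+^{n-1}$, $\ g(y,x)\ge\min(g(y),v)+\delta(v,x)$.
2. It is nonincreasing and 1-Lipschitz in $v$, and $0\le\delta(v,x)\le g(x)$.
3. Under EDR, $g(x_1,\dots,x_p)\le v+\sum_i\delta(v,x_i)$ for all $v\ge0$.

*Proof.* Part 1 holds by definition if $g(y)\le v$. Otherwise, use continuity to scale $y$ down until its value is $v$, and then use monotonicity.

If $w\ge v$ and $g(y)\le w$, part 1 gives $g(x\mid y)\ge\delta(v,x)-(w-v)$. This is the Lipschitz bound. The rest of part 2 follows from the definition.

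Part 3 is trivial if $v\ge\sup g$. Otherwise $v$ has a witness $z$, and $g(x\mid z)=\delta(v,x)$ for all $x$. Apply (1) with $y=z$. ∎

Part 2 shows that $\sigma_i$ is well defined. Bounding a team by adjoining a witness is an idea of [1]. Balancing a threshold against the expected excess above it is familiar from prophet inequalities [7].

## 3. A lower bound on the value of a team

**Lemma 6.** Let $N$ be a sum of independent Bernoulli variables, with $\mathbb EN=\frac54m$ for some real $m\ge0$. Then $\mathbb E\min(N,m+1)\ge m$.

*Proof.* A concave function $f$ satisfies $f(j)\le f(0)+j(f(1)-f(0))$ at all integers $j\ge0$. So replacing a Bernoulli summand by a Poisson variable of the same mean cannot increase our expectation. We may therefore take $N$ to be Poisson with mean $\lambda=\frac54m>0$.

Put $c=m+1$, $e_-=\mathbb E(c-N)^+$ and $e_+=\mathbb E(N-c)^+$. Since
$$\mathbb E\min(N,c)=c-e_-=\lambda-e_+,$$
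it suffices to show that $e_-\le1$ or $e_+\le\lambda/5$.

Suppose $\lambda\le1$. Then $e_-=e^{-\lambda}\big(1+\frac45\lambda(1+\lambda)\big)$. This is at most 1, because
$$e^\lambda-1-\tfrac45\lambda(1+\lambda)\ge\lambda\big(\tfrac15-\tfrac3{10}\lambda+\tfrac16\lambda^2\big)$$
and the quadratic has negative discriminant.

Now suppose $\lambda\ge1$. Put $j=\lfloor c\rfloor$, $F=\Pr(N\le j)$ and $b=\lambda\Pr(N=j)$. Direct summation gives
$$e_-=b+(c-\lambda)F,\qquad e_+=b-(c-\lambda)(1-F).$$
Hence $(1-F)e_-+Fe_+=b$, and AM–GM gives
$$4F(1-F)e_-e_+\le b^2.\tag{5}$$

We have $F=\int_\lambda^\infty x^je^{-x}\,dx/j!$. Substituting $x=\lambda e^{\pm w}$ in this integral and its complement gives
$$F=b\int_0^\infty e^{(j+1)w-\lambda(e^w-1)}\,dw,\qquad 1-F=b\int_0^\infty e^{-(j+1)w-\lambda(e^{-w}-1)}\,dw.$$
Apply Cauchy–Schwarz, substitute $y=2\sqrt\lambda\sinh(w/2)$, and apply Jensen's inequality in $y^2$:
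$$\frac{\sqrt{F(1-F)}}b\ge\int_0^\infty e^{-\lambda(\cosh w-1)}\,dw=\int_0^\infty\frac{e^{-y^2/2}\,dy}{\sqrt{\lambda+y^2/4}}\ge\sqrt{\frac{\pi/2}{\lambda+1/4}}.$$
By (5),
$$e_-e_+\le\frac{\lambda+1/4}{2\pi}\le\frac{5\lambda}{8\pi}<\frac\lambda5,$$
so one of the two required bounds holds. ∎

**Lemma 7.** For any independent values $X_1,\dots,X_p$ with $p\le n$, and any $v\ge0$,
$$\mathbb E g(X_1,\dots,X_p)\ge\min\Big(v,\ \tfrac45\sum_i\mathbb E\,\delta(v,X_i)\Big).$$

*Proof.* Call the right side $w$. Multiply the variables $\delta(v,X_i)$ by a common factor in $[0,1]$ to obtain independent variables $H_i$ with $\sum_i\mathbb EH_i=\frac54w$. Let $M=\max_iH_i$.

For each outcome, append the items one at a time, with an item attaining $M$ last. Lemma 5(1) and (4) give
$$g(X_1,\dots,X_p)\ge\min\Big(\sum_iH_i,\ w+M\Big).$$

Let $N(y)=\#\{i:H_i>y\}$ and $m(y)=\frac45\mathbb EN(y)$, so that $\int_0^\infty m(y)\,dy=w$. Consider
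$$I=\int_0^\infty\min\big(N(y),\,m(y)+1\big)\,dy.$$
We have $I\le\int N=\sum_iH_i$. Also $I\le w+M$, because $N(y)=0$ for $y\ge M$. So $g(X_1,\dots,X_p)\ge I$. Lemma 6, applied at each $y$, gives $\mathbb EI\ge w$. ∎

## 4. Proof of Theorem 1(a) and (b)

The selected set and the optimal set may share items whose scores are far above the cutoff. The next lemma controls their contribution.

**Lemma 8.** Assume EDR. Let $|S|=|O|=k$, and suppose $k\Delta_i(1)\le\frac54$ for every $i\notin S$. Put $s=|S\setminus O|/k$, and let $0\le m\le u(S\setminus O)$. Then
$$u(O)\le1+\tfrac54s+u(S)+\frac{4m}{4+m^2}\big(u(S)-1-m\big).$$

*Proof.* Let $T=S\cap O$, $G=g(X_S)$ and $Y=g(X_{S\setminus O})$. Define
$$t=\min\Big\{g(X_T),\ \inf_{v\ge1}\Big(v-1+\sum_{i\in T}\delta(v,X_i)\Big)\Big\}\ge0.$$
The infimum can be taken over rational $v$, so $t$ is measurable. It depends only on $X_T$, so it is independent of $Y$.

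We first claim that
$$g(X_O)\le1+t+\sum_{i\in O\setminus S}\delta(1,X_i).$$
For the first term in the minimum, use $g(X_O)\le g(X_T)+g(X_{O\setminus S})$ and Lemma 5(3) at level 1. For the second, use Lemma 5(3) at level $v$ and $\delta(v,\cdot)\le\delta(1,\cdot)$. Taking expectations,
$$u(O)\le1+\mathbb Et+\tfrac54s.\tag{6}$$

Next put $V=\max(G,1)$, and append the items of $T$ to those of $S\setminus O$. Every intermediate value is at most $V$. Therefore
$$G-Y\ge\sum_{i\in T}\delta(V,X_i)\ge t+1-V.\tag{7}$$
Also $G\ge Y$ and $G\ge t$.

When $t\le1$, we have $G\ge t+Y/(1+t)$, by the following three cases.

- If $G\le1$, then (7) gives $G\ge Y+t$.
- If $Y\ge1+t$, then $G\ge Y\ge t+Y/(1+t)$.
- Otherwise (7) gives $G\ge(Y+t+1)/2$, and
$$\frac{Y+t+1}2-t-\frac Y{1+t}=\frac{(1-t)(1+t-Y)}{2(1+t)}\ge0.$$

When $t>1$, we have $V=G$, so $G\ge\max\{t,(Y+t+1)/2\}$.

Conditioning on $X_T$ and using $\mathbb EY\ge m$, we obtain
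$$\mathbb E[G\mid X_T]-t\ge\begin{cases}m/(1+t),&t\le1,\\ (1+m-t)^+/2,&t>1.\end{cases}$$
Put $\theta=4m/(2+m)^2\le\frac12$. Both expressions are at least $\theta(1+m-t)$. For the first, this follows from $(1+t)(1+m-t)\le(2+m)^2/4$. Hence
$$u(S)\ge(1-\theta)\,\mathbb Et+\theta(1+m).$$
Solve for $\mathbb Et$, note that $\theta/(1-\theta)=4m/(4+m^2)$, and substitute in (6). ∎

In the next two proofs, $S$ is the selected set, $O$ is optimal, and $u=u(S)$.

**Proof of Theorem 1(a).** Let $\sigma=\min_{i\in S}\sigma_i$. If $\sigma=0$, then $\Delta_i(0)=0$ outside $S$. Lemma 5(3) then gives $u(O\setminus S)=0$, so $S$ is optimal.

Otherwise rescale $g$ so that $\sigma=1$. By monotonicity, $k\Delta_i(1)\ge\frac54$ in $S$ and $k\Delta_i(1)\le\frac54$ outside $S$. Lemma 7 gives $u\ge1$ and $u(S\setminus O)\ge s$. Lemma 8 with $m=s\le1$ now gives
$$u(O)\le2u+\frac54s-\frac{4s^2}{4+s^2}\le2u+\frac54s-\frac45s^2\le2u+\frac{125}{256}<\frac52u.\qquad∎$$

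**Proof of Theorem 1(b).** If $\min_{i\in S}a_i(k)=0$, the items outside $S$ have value zero and $S$ is optimal. Otherwise rescale so that this minimum is 1.

For $i\notin S$ and $v>1$, Lemma 7 applied to $k$ copies of $i$ gives $k\Delta_i(v)\le\frac54$. By continuity this also holds at $v=1$.

By (3), $u\ge u_0:=1-1/e$ and $u(S\setminus O)\ge m:=1-e^{-s}$. Lemma 8 gives
$$u(O)\le2(u-u_0)+1+u_0+\tfrac54s-\psi(m),\qquad\psi(m)=\frac{4m(m+1/e)}{4+m^2}.$$
The right side increases with $s$, because
$$\frac{d\psi(m)}{ds}\le(2m+1/e)(1-m)\le\tfrac12+\tfrac1e<\tfrac54.$$
Taking $s=1$,
$$u(O)\le2(u-u_0)+\frac94+u_0-\frac{4u_0}{4+u_0^2}<2(u-u_0)+2.308<3.66\,u.$$
Finally, $1/3.66>0.273$. ∎

## 5. The optimal ratio for regular functions

By Lemma 5, an EDR function is regular whenever $\delta$ is convex in $v$. The table gives explicit choices of $\eta$.

| Objective $g$ | $\eta(v,x)$ |
|---|---|
| Sum of the $r$ largest entries (best-shot: $r=1$) | $(x-v/r)^+$ |
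| CES, $(\sum_i x_i^p)^{1/p}$ with $p\ge1$ | $(v^p+x^p)^{1/p}-v$ |
| $\phi(\sum_i x_i)$, with $\phi$ concave and $\phi'>0$ log-convex | $\phi(\phi^{-1}(v)+x)-v$, or $0$ if $v\ge\sup\phi$ |
| Success probability, $1-\prod_i(1-\pi(x_i))$ | $(1-v)^+\pi(x)$ |
| Budget-additive, $\min(\sum_i x_i,B)$ | $(1-v/B)^+\min(x,B)$ |

Condition (R1) is immediate in each row. Condition (R2) follows in the first row from $x\le v/r+(x-v/r)^+$. In the next two rows it follows from subadditivity of the increments of a concave function. In the last two it follows from $g\le v+(1-v/B)^+g$ and (1), taking $B=1$ for success probability.

In the third row, $\partial_v\eta=\phi'(s+x)/\phi'(s)-1$ with $s=\phi^{-1}(v)$. This lies in $[-1,0]$ and is nondecreasing by log-convexity. The required shape of $\eta$ is clear in the other rows.

**Proof of the guarantee in Theorem 2.** Put $D_i(v)=\mathbb E\,\eta(v,X_i)$. This is finite by (R1), and it is convex, nonincreasing and 1-Lipschitz. In particular $d_i$ is well defined. For $i\notin Q$ and any $v\ge0$, (R1) and Jensen's inequality give
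$$u(Q\cup\{i\})\ge u(Q)+D_i(u(Q))\ge\min(u(Q),v)+D_i(v).\tag{8}$$

Let $S$ be the selected set, and put $d=\min_{i\in S}d_i$ and $v_0=(k-1)d$. Then $D_i(v_0)\ge d$ in $S$ and $D_i(v_0)\le d$ outside $S$. By (8) and (4), $u(Q)\ge|Q|d$ for all $Q\subseteq S$.

In particular $u:=u(S)\ge kd$, so $v:=(1-1/k)u\ge v_0$. For an optimal set $O$, (R2) gives
$$u(O)\le v+W,\qquad W=|S\setminus O|\,d+\sum_{i\in S\cap O}D_i(v).$$

Suppose $W>u$. Since $d\le u/k$, some $i^*\in S\cap O$ has $D_{i^*}(v)>u/k$. Start from $S\setminus O$ and append the items of $S\cap O$, with $i^*$ last. Then (8) and (4) give
$$u\ge\min\big(W,\ v+D_{i^*}(v)\big)>u,$$
a contradiction. Hence $u(O)\le v+u=(2-1/k)u$. ∎

## 6. Removing extended diminishing returns

**Lemma 9.** Let $g$ be any value function and let $|Q|\le k$. Suppose positive integers $r_i$, $i\in Q$, satisfy $\sum_i1/r_i\le1$ and $a_i(r_i)\le a$. Then for every $K\ge2$,
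$$u(Q)\le\big(28+18K+18\log_Kk\big)\,a.$$
Taking $K=2+\sqrt{\log k}$ gives $u(Q)\le\kappa_ka$, where $\kappa_k=O(\log k/\log\log k)$.

*Proof.* We may assume $a>0$. We use a vector of quantiles in place of a witness. For $1\le m\le k$ put
$$q_m=\min\Big\{x\ge0:\sum_{i\in Q}\Pr(X_i>x)\le4m\Big\},\qquad c_m=g(q_m\mid q_1,\dots,q_{m-1}).$$
Both sequences are nonincreasing, and $q_k=0$. Let $C=g(q)=\sum_mc_m$.

*Step 1: $u(Q)\le9C+10a$.* By (1),
$$u(Q)\le C+\sum_i\mathbb E\,g(X_i\mid q).$$

If $q_{m+1}<X_i\le q_m$, then $g(X_i\mid q)\le c_m$. The expected number of entries in the first $m$ of these intervals is at most $4(m+1)\le8m$. Since $c_m$ is nonincreasing, summation by parts bounds the total contribution of these entries by $8C$.

It remains to treat entries above $q_1$. The maximum of $r_i$ copies of $g(X_i)$ has mean at most $a$, so it is at most $2a$ with probability at least $1/2$. Considering the events that exactly one copy exceeds $2a$ gives
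$$a\ge\frac{r_i}2\,\mathbb E\big(g(X_i)-2a\big)^+.$$
Hence the entries above $q_1$ contribute at most
$$2a\sum_i\Pr(X_i>q_1)+\sum_i\frac{2a}{r_i}\le10a.$$

*Step 2: each item controls part of $C$.* Put
$$\mu_i(m)=r_i\Pr(X_i\ge q_m),\qquad J_i=\{m\le k:\mu_i(m)\ge2m\}.$$
Draw $r_i$ copies of $X_i$. Let $J$ be the set of indices $m$ for which at least $m$ copies are at least $q_m$. By monotonicity and submodularity, the copies have value at least $g(q_J)\ge\sum_{m\in J}c_m$.

For $m\in J_i$ and $\mu=\mu_i(m)$, Chebyshev's inequality gives
$$\Pr(m\notin J)\le\frac{\mu}{(\mu/2+1)^2}\le\frac12.$$
Therefore
$$\sum_{m\in J_i}c_m\le2a.\tag{9}$$

*Step 3: bounding $C$.* Indices with $q_m=0$ contribute nothing. Call a remaining index *heavy* if $\mu_i(m)\ge2Km$ for some $i$, and *light* otherwise.

If $m$ is heavy because of item $i$, then $J_i$ contains every index from $m$ to $\min(k,Km)$, since $\mu_i$ is nondecreasing. So all heavy indices in an interval $[K^b,K^{b+1})$ lie in a single $J_i$. By (9), the heavy indices contribute at most $2a(1+\log_Kk)$.

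If $m$ is light, then $q_m>0$, and its minimality gives
$$4m\le\sum_i\Pr(X_i\ge q_m)=\sum_i\frac{\mu_i(m)}{r_i}\le2m+2Km\sum_{i:\,m\in J_i}\frac1{r_i}.$$
The last sum is thus at least $1/K$. So the light indices contribute at most
$$K\sum_i\frac1{r_i}\sum_{m\in J_i}c_m\le2Ka.$$
Hence $C\le2a(1+K+\log_Kk)$, and Step 1 finishes the proof. ∎

**Proof of the guarantee in Theorem 3.** Let $a$ be the least replication score in the selected set $S$. By (3), $u(S)\ge(1-1/e)a$. Lemma 9 with all $r_i=k$ gives $u(O\setminus S)\le\kappa_ka$. So
$$u(O)\le u(S)+u(O\setminus S)\le\Big(1+\frac{\kappa_k}{1-1/e}\Big)u(S).\qquad∎$$

## 7. Welfare maximization

Define
$$b_{ij}(\ell)=\max_{1\le r\le k_j}\frac{(a_{ij}(r)-\ell)^+}{r}.$$

**Algorithm.** Start with empty groups and levels $\ell_j=0$. While some group is not full, choose an unassigned item $i$ and a non-full group $j$ that maximize $b_{ij}(\ell_j)$. Assign $i$ to $j$, record the gain $\gamma_i=b_{ij}(\ell_j)$, and increase $\ell_j$ by $\gamma_i$.

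**Proof of Theorem 4.** By (2) and monotonicity, each step preserves $u_j(S_j)\ge\ell_j$. From now on $\ell_j$ denotes the final level. Set $\gamma_i=0$ for unassigned items. The algorithm obtains at least
$$\Lambda:=\sum_j\ell_j=\sum_i\gamma_i.$$

Let $(O_j)$ be optimal. For $i\in O_j$ put $e_i=\gamma_i+\ell_j/k_j$. The numbers $e_i$ sum to at most $2\Lambda$.

We claim that $b_{ij}(\ell_j)\le e_i$. This is the usual greedy charging argument (compare [8]), and it uses that $b_{ij}$ is nonincreasing. If $i$ was assigned while $j$ was not full, then $\gamma_i\ge b_{ij}(\ell_j)$. Otherwise $i$ was available whenever $j$ received an item, so each of the $k_j$ gains of $j$ is at least $b_{ij}(\ell_j)$. This proves the claim, and so
$$a_{ij}(r)\le\ell_j+re_i\qquad(i\in O_j,\ r=0,1,\dots,k_j).\tag{10}$$

If $\ell_j=0$, then (10) gives $u_j(O_j)\le\sum_{i\in O_j}e_i$, which implies both bounds below. So assume $\ell_j>0$.

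*With EDR.* For $i\in O_j$, let $r=\ell_j/e_i\in(0,k_j]$. Take $\lfloor r\rfloor$ copies of $X_{ij}$. If $r$ is not an integer, take one more copy, which is kept with probability $r-\lfloor r\rfloor$ and otherwise replaced by zero.

By (10), this team has expected value at most $2\ell_j$. For every $v>2\ell_j$, Lemma 7 therefore gives $\frac45r\Delta_{ij}(v)\le2\ell_j$. Letting $v\downarrow2\ell_j$ gives $\Delta_{ij}(2\ell_j)\le\frac52e_i$. By Lemma 5(3),
$$u_j(O_j)\le2\ell_j+\tfrac52\sum_{i\in O_j}e_i.$$
Summing over $j$ bounds the optimum by $7\Lambda$.

*Without EDR.* By (10), an item with $e_i>\ell_j$ has value at most $2e_i$ on its own. For the other items of $O_j$ put $r_i=\lceil\ell_j/e_i\rceil\le k_j$. Then $a_{ij}(r_i)\le3\ell_j$ and $1/r_i\le e_i/\ell_j$.

Pack these items, with weights $1/r_i$, into bins of capacity 1 so that all bins but at most one are more than half full. This uses at most $1+2\sum_i1/r_i$ bins. Lemma 9 for each bin, together with subadditivity, gives
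$$u_j(O_j)\le3\kappa_k\ell_j+6\kappa_k\sum_{i\in O_j}e_i.$$
So the optimum is at most $15\kappa_k\Lambda$. ∎

## 8. Impossibility results

Suppose an instance has $k$ identically distributed items of each of several types. For any ranking, the items of one highest-scoring type form a valid output. So in the first three constructions it suffices to compare single-type teams with a mixed team.

### 8.1 Optimality in Theorem 2

We use the extremal configuration of [5]. Let $g=\max$. Safe items equal 1. Risky items equal $1/(k\varepsilon)$ with probability $\varepsilon$, and zero otherwise.

Each single-type team has value at most 1. One safe item and $k-1$ risky items have value tending to $2-1/k$ as $\varepsilon\to0$. ∎

### 8.2 No ranking has ratio 0.498 under EDR

Let $k\to\infty$ and $r=\lfloor\sqrt k\rfloor$. Let $g$ be the sum of the $r$ largest entries, capped at $7.5$. It has EDR: a witness for $v$ consists of $r$ entries equal to $v/r$.

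Put $\lambda=0.178$ and use three types:

- the constant $1/r$;
- $1/\sqrt r$ with probability $\sqrt r/k$, and zero otherwise;
- $6$ with probability $\lambda/k$, and zero otherwise.

The first two single-type teams have value at most 1. The value of the third tends to $7.5-e^{-\lambda}(7.5+1.5\lambda)<1$.

Now take $r$ items of the first type and divide the remaining places evenly between the other two types. Only $o(r)$ of the latter items are nonzero, in probability. So the sum of the $r$ largest entries converges in law to $1.5+6N$, where $N$ is Poisson with mean $\lambda/2$. The value tends to
$$1.5+6(1-e^{-\lambda/2})>2.01,$$
and $1/2.01<0.498$. ∎

### 8.3 Optimality in Theorem 3

For the last two constructions, given positive integers $r_l$, write
$$h_l(x)=\min(1,(x-l)^+),\qquad f_l(x_1,\dots,x_n)=\min\Big(1,\frac1{r_l}\sum_ih_l(x_i)\Big).$$
Each $f_l$ is a value function, since it is a nondecreasing concave function of a sum of nondecreasing terms.

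Let $L\ge2$ be the largest integer with $L^L\le k$. Put $r_l=L^{L-l}$ and $g=\sum_{l=1}^Lf_l$. An item of type $l$ equals $l+1$ with probability $Lr_l/k$, and zero otherwise.

On $k$ items of type $l$, the terms $f_{l'}$ with $l'>l$ vanish. The value of this team is therefore at most
$$1+\sum_{l'<l}\frac{Lr_l}{r_{l'}}\le3.$$

Now take $\lfloor k/L\rfloor$ items of each type, and fill any remaining places arbitrarily. Among the $\lfloor k/L\rfloor$ items of type $l$, the number $N_l$ of nonzero values is binomial with mean at least $r_l/2$. Hence
$$\mathbb Ef_l\ge1-\mathbb E(1-1/r_l)^{N_l}\ge1-e^{-1/2}>\tfrac13.$$
So every ranking has ratio at most $9/L=O(\log\log k/\log k)$. ∎

### 8.4 Replication scores under EDR

Fix an integer $L\ge2$ and $b\in(0,1)$, and let the integer $\rho$ tend to infinity. Put $r_l=\rho^{L+1-l}$ for $0\le l\le L$, and $k=L\rho^{L+2}$.

Use $f_1,\dots,f_L$ as above. Let $f_0$ instead be the average of the $r_0$ largest numbers $h_0(x_i)$. Define
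$$P=\prod_{l=0}^L(1-f_l),\qquad g(x)=1-P(x)+\sum_i(x_i-L-1)^+.$$
A product of nonnegative, nonincreasing supermodular functions is supermodular [9]. So $g$ is a value function.

*Verification of EDR.* For $v\ge1$, take $r_0$ entries equal to 1 and one entry equal to $L+v$. This list has value $v$ and $P=0$, so its marginal gains are the least possible.

For $v<1$, let $z$ have $r_0$ entries equal to $v$. If $g(y)\le v$, then $P(y)\ge1-v=P(z)$ and $f_0(y)\le v$. Appending $x$ to $y$ multiplies $1-f_0$ by at most
$$1-\frac{(h_0(x)-f_0(y))^+}{r_0(1-f_0(y))}\le1-\frac{(h_0(x)-v)^+}{r_0(1-v)}.$$
For $l\ge1$, it multiplies $1-f_l$ by at most $1-h_l(x)/r_l$. All these bounds are equalities at $z$. Thus $P(y)-P(y,x)\ge P(z)-P(z,x)$, and $z$ is a witness.

*The instance.* It has the following items.

- For each $1\le l\le L$, there are $k/L$ items equal to $l+1$ with probability $r_l/k$, and zero otherwise. Their replication scores tend to 1.
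- There are $r_0$ safe items equal to $b$. Their replication score is $b$.
- There are $k$ risky items equal to $L+1+b\rho$ with probability $1/(k\rho)$, and zero otherwise. Their replication score is at most $b+1/\rho$.

For large $\rho$, replication scores select exactly the first family. On that team, $f_0\to0$ and $f_l\to1/L$ in probability for $l\ge1$. Its value tends to $1-(1-1/L)^L$.

The safe items together with $k-r_0$ risky items have value at least $b+b(1-r_0/k)$, which tends to $2b$. Letting $b\to1$ and $L\to\infty$ gives the upper bound $(1-1/e)/2$. This completes the proof of Theorem 1(c). ∎

## References

1. S. Sekar, M. Vojnović and S.-Y. Yun. A test score-based approach to stochastic submodular optimization. *Management Science*, 2021. arXiv:1605.07172.
2. J. Kleinberg and M. Raghu. Team performance with test scores. *EC*, 2015. arXiv:1506.00147.
3. D. Lee, M. Vojnović and S.-Y. Yun. Test score algorithms for budgeted stochastic utility maximization. *INFORMS Journal on Optimization*. arXiv:2012.15194.
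4. M. Vojnović and Y. Wang. Sketching stochastic valuation functions. arXiv:2202.00190.
5. K. Hamza, P. Jagers, A. Sudbury and D. Tokarev. The mixing advantage is less than 2. arXiv:0805.0447.
6. A. Mehta, U. Nadav, A. Psomas and A. Rubinstein. Hitting the high notes: subset selection for maximizing expected order statistics. *NeurIPS*, 2020. arXiv:2012.07935.
7. E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Annals of Probability* 12, 1984.
8. M. L. Fisher, G. L. Nemhauser and L. A. Wolsey. An analysis of approximations for maximizing submodular set functions II. *Mathematical Programming Study* 8, 1978.
9. D. M. Topkis. *Supermodularity and Complementarity*. Princeton University Press, 1998.
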